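\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}
\newcommand{\Zb}{\boldsymbol{Z}}
\newcommand{\Xb}{\boldsymbol{X}}
\newcommand{\Yb}{\boldsymbol{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\begin{document}

\title{Feedback Increases the Capacity-Cost Function of Almost Every Markov Noise-Erasure Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The burst noise-erasure channel of Song, Alajaji and Linder is considered with an input cost and a Markov noise-erasure process. Feedback was known to increase its capacity-cost function in an upper range of costs, provided that the transition matrix has a uniform row and that all noise states have the same erasure probability. It is shown here that the gain is typical. The feedback capacity-cost function is first expressed as an entropy maximization over one cycle between erasures. For any alphabet, any nontrivial cost level and any nondegenerate choice of the other parameters, feedback is then shown to give a strict gain for all but at most one value of the probability that an erasure is followed by another. Hence almost every transition matrix has a gain at almost every nontrivial cost. For binary inputs and positive transition matrices, the uniform row is replaced by the requirement that the two noise states have different rows, and the gain is proved at \emph{every} nontrivial cost. The same is proved for further classes, which include the examples previously treated only numerically. Finally, the positive binary channels on which feedback never helps are determined exactly.
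\end{abstract}

\section{Introduction}
Feedback leaves the capacity of a memoryless channel unchanged \cite{Shannon56}. It also leaves unchanged the capacity of a modulo-additive channel with arbitrary noise memory \cite{Alajaji95}, since a uniform input already makes the output as random as possible. A cost constraint may rule out the uniform input, and an encoder that learns the past noise can then try to spend its budget at the right moments. It is hard to prove that this gives a strict gain, because the non-feedback capacity-cost function is in general known only as a multi-letter limit. In this paper we prove strict gains without evaluating that function.

\subsection{The noise-erasure channel}
Let $\cQ=\{0,\dots,q-1\}$ with $q\ge2$, and let $e\notin\cQ$ be an erasure symbol. The noise-erasure channel (NEC) of Song, Alajaji and Linder \cite{SAL} maps the input $X_i\in\cQ$ to
\[
Y_i=\begin{cases}h(X_i,Z_i),&Z_i\ne e,\\ e,&Z_i=e.\end{cases}
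\]
Here $\Zb=\{Z_i\}$ is independent of the message, and $h:\cQ\times\cQ\to\cQ$ is one-to-one in each argument (conditions S-I and S-II of \cite{SAL}). For stationary ergodic $\Zb$, Theorems~1 and~2 of \cite{SAL} give the capacity, with or without feedback, as
\begin{equation}
C=(1-\varepsilon)\log q-\bar H(\Zb)+\bar H(\tilde{\Zb}),\label{eq:C}
\end{equation}
where $\varepsilon=\Pr(Z_1=e)$, $\bar H$ is the entropy rate, and $\tilde{\Zb}$ records the positions of the erasures.

\subsection{Earlier work on feedback under a cost constraint}
Let $C(\beta)$ and $C_{FB}(\beta)$ be the capacity-cost functions without and with feedback. Alajaji and Whalen \cite{AW} showed that $C_{FB}(\beta)>C(\beta)$ can occur for additive Markov noise. Theorem~5 of \cite{SAL} extends this to NECs with cost $b(x)=x$ whose Markov transition matrix $\Pi$ satisfies
\begin{itemize}
\item[(U)] for some $\tilde s\in\cQ$, the entry $\Pi(\tilde s,z)$ is the same for all $z\in\cQ$;
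\item[(E)] the entry $\Pi(s,e)$ is the same for all $s\in\cQ$.
\end{itemize}
It gives a strict gain for\footnote{Some nondegeneracy is implicit in that statement: if all rows of $\Pi$ equal the row of $\tilde s$, then (U) and (E) hold but $C=0$.}
\begin{equation}
[1-\Pr(Z_1=\tilde s)]\,\frac{q-1}{2}\le\beta<\frac{q-1}{2}.\label{eq:oldrange}
\end{equation}
The proof there attains \eqref{eq:C} at a reduced cost, so it cannot reach costs at which $C_{FB}(\beta)<C$. Numerical bounds in \cite{SAL} indicate a gain for more matrices and more costs. We know of no later result that proves this.

Memory does not by itself create a gain. Feedback is useless for certain channels whose state is the previous output \cite{PAW}, and for almost all such channels that are nearly memoryless and have at least as many inputs as outputs \cite{ZCW}. Those proofs reproduce the optimal feedback output law without feedback. We use the same idea in the opposite direction, by showing that this law cannot be reproduced. Strict gains for other models appear in \cite{Trapdoor,LiHan}, and the Gaussian case is treated in \cite{Kim}.

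\subsection{Contributions}
Every erasure restarts a Markov noise-erasure process, and with feedback both terminals see the restart. This gives an exact formula for $C_{FB}(\beta)$ that extends \eqref{eq:C} to all costs (Theorem~\ref{th:cycle}). It also shows that $C_{FB}(\beta)=C(\beta)$ requires a stationary input that is optimal within a cycle and makes the outputs of different cycles independent. Our two main results follow from this requirement.

The first holds for every $q$, $h$ and cost function, and uses neither (U) nor (E). Under mild nondegeneracy, equality at a given cost can hold for at most one value of $\Pi(e,e)$ (Theorem~\ref{th:qary}). Thus almost every $\Pi$ has a gain at almost every nontrivial cost (Corollary~\ref{cor:generic}), whereas the matrices satisfying (U) and (E) have measure zero.

The second concerns $q=2$ and positive $\Pi$. If (E) holds and the rows of the two noise states differ, then there is a gain for \emph{all} $0<\beta<1/2$, which is the largest possible range (Theorem~\ref{th:binary}). The theorem also gives two alternatives to (E), and it covers all three numerical examples of \cite{SAL}. Together with the elementary case of equal rows (Theorem~\ref{th:equal}), it identifies the positive binary NECs on which feedback never helps (Corollary~\ref{cor:never}).

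Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:fb} derives the formula for $C_{FB}(\beta)$ and the conditions for equality. Sections~\ref{sec:qary} and~\ref{sec:binary} treat general and binary alphabets, and Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{Capacity-cost functions}
Throughout, $\Zb$ is a stationary, irreducible and aperiodic Markov chain on $\cQ\cup\{e\}$ with transition matrix $\Pi$. Logarithms are natural and $h_b$ is the binary entropy function. The cost function $b:\cQ\to\mathbb R$ is nonconstant and normalized so that $\min_xb(x)=0$. We put $\bar b=\frac1q\sum_xb(x)$.

\begin{definition}[\cite{SAL}]
A code of length $n$ is $\beta$-admissible if $\sum_{i=1}^nb(X_i)\le n\beta$ with probability one. Without feedback, $X_i$ is a function of the uniformly distributed message. With feedback, it may also depend on $Y^{i-1}$. The suprema of the rates achievable by such codes with vanishing error probability are $C(\beta)$ and $C_{FB}(\beta)$, respectively.
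\end{definition}

It is known \cite{AW,SAL} that $C(\beta)$ is concave and that
\begin{equation}
C(\beta)=\lim_{n\to\infty}\max\Big\{\tfrac1nI(X^n;Y^n):\ \textstyle\sum_{i=1}^nE[b(X_i)]\le n\beta\Big\}.\label{eq:Cbeta}
\end{equation}
Both functions equal $C$ for $\beta\ge\bar b$, so we call a cost \emph{nontrivial} if $0<\beta<\bar b$. Since $h(x,\cdot)$ is one-to-one, a feedback encoder knows $Z^{i-1}$ at time $i$. Moreover, given the message, $Y^n$ and $Z^n$ determine each other. By Fano's inequality, reliable codes of rate $R$, with or without feedback, therefore satisfy
\begin{equation}
nR\le H(Y^n)-n\bar H(\Zb)+o(n).\label{eq:fano}
\end{equation}

\subsection{Cycles and strategies}
A \emph{cycle} starts just after an erasure and ends with the next one. Number its channel uses $1,\dots,L+1$, so that $Z_{L+1}=e$. Its \emph{noise word} $N=(Z_1,\dots,Z_L)$ and \emph{output word} $W=(Y_1,\dots,Y_L)$ belong to the set $\cQ^*$ of finite, possibly empty, words. The noise words of successive cycles are independent with a common law $P$, and $L$ has exponentially decaying tails. A cycle visits the state $s$ on average $\Pr(Z_1=s)/\varepsilon$ times, the probability being the stationary one. Hence
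\[
E[L+1]=1/\varepsilon,\qquad H(N)=\bar H(\Zb)/\varepsilon .
\]

\begin{definition}
A \emph{deterministic strategy} is a map $\phi:\cQ^*\to\cQ$; it sends $X_i=\phi(Z^{i-1})$ at step $i$ of a cycle. A \emph{strategy} $\mu$ is a probability law on such maps, with $\phi$ drawn independently of the noise. We write $Q_\mu$ for the resulting law of $W$, and
\[
H(\mu)=H(Q_\mu),\qquad c(\mu)=E_\mu\Big[\sum_{i=1}^{L+1}b(X_i)\Big].
\]
\end{definition}

These are the usual code-functions (see, e.g., \cite{TM}), restricted to one cycle. A random sequence $\Xb$ that is independent of the noise is also a strategy, namely the one that sends $X_i$ at step $i$. The symbols $H(\Xb)$ and $c(\Xb)$ always refer to this strategy.

Both $Q_\mu$ and $c(\mu)$ are affine in $\mu$, so $H(\mu)$ is concave. For deterministic $\phi$, the map $N\mapsto W$ is one-to-one and $H(\phi)=H(N)$. In general,
\begin{equation}
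H(\mu)\le H(L)+E[L]\log q,\label{eq:maxent}
\end{equation}
with equality if and only if $W$ is uniform given $L$. Independent uniform inputs achieve equality. The set of strategies is weakly compact, and $H$ and $c$ are continuous on it because of the tails of $L$. We may thus define the concave nondecreasing function
\[
G(\beta)=\max\{H(\mu):\ c(\mu)\le\beta/\varepsilon\},\qquad\beta\ge0 .
\]

For any input defined at all times, let $W_0$ be the output before the first erasure, and let $W_1,W_2,\dots$ be the output words of the following cycles.

\begin{lemma}\label{lem:cover}
If $\delta>0$ and $k=\lceil(1+\delta)\varepsilon n\rceil$, then $H(Y^n)\le H(W_1,\dots,W_k)+o(n)$, uniformly in the input.
\end{lemma}
\begin{IEEEproof}
The entropy $H(W_0)$ is bounded. The words $W_0,\dots,W_k$ show whether cycle $k$ ends before time $n$, and they determine $Y^n$ if it does not. By the law of large numbers, it ends before time $n$ with probability $o(1)$. Hence $H(Y^n|W_0,\dots,W_k)=o(n)$.
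\end{IEEEproof}

\section{NEC capacity-cost function with feedback}\label{sec:fb}
\begin{theorem}\label{th:cycle}
For every $\beta>0$,
\[
C_{FB}(\beta)=\varepsilon G(\beta)-\bar H(\Zb).
\]
\end{theorem}
\begin{IEEEproof}
For the converse, extend a $\beta$-admissible code by a zero-cost symbol after time $n$, and take $k$ as in Lemma~\ref{lem:cover}. Given the message and the noise before cycle $j$, the encoder follows a deterministic strategy in that cycle, and the noise word of the cycle still has law $P$. So $W_j$ has law $Q_{\mu_j}$ for some strategy $\mu_j$, and $\sum_{j=1}^kc(\mu_j)\le n\beta$. The average $\bar\mu$ of the $\mu_j$ has $c(\bar\mu)\le\beta/\varepsilon$. By concavity,
\[
H(W_1,\dots,W_k)\le\sum_{j=1}^kH(\mu_j)\le kH(\bar\mu)\le kG(\beta).
\]
Now use \eqref{eq:fano} and Lemma~\ref{lem:cover}, and let $\delta\to0$.

For achievability, let $\mu$ attain $G(\beta)$ and let $k=\lfloor(1-\delta)\varepsilon n\rfloor$. For each message, draw $k$ deterministic strategies independently from $\mu$. The encoder uses them in cycles $1,\dots,k$ and sends a zero-cost symbol at all other times. This amounts to $k$ uses of a memoryless channel from $\phi$ to $W$. Its information density $\log[P(N)/Q_\mu(W)]$ is integrable with mean $H(\mu)-H(N)$. Threshold decoding of $\exp\{k(H(\mu)-H(N)-\delta)\}$ messages thus has vanishing average error probability.

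By the law of large numbers, with probability tending to one, the $k$ cycles end by time $n$ and cost at most $n\beta$. Let the encoder switch to a zero-cost symbol whenever it would otherwise exceed $n\beta$. The code is then $\beta$-admissible, and its average error probability still vanishes. Choose a good codebook and let $\delta\to0$.
\end{IEEEproof}

\begin{obs}[Unconstrained case]
For $\beta\ge\bar b$, the bound \eqref{eq:maxent} is attained. Since $\varepsilon H(L)=\bar H(\tilde{\Zb})$ and $\varepsilon E[L]=1-\varepsilon$, Theorem~\ref{th:cycle} then reduces to \eqref{eq:C}.
\end{obs}

We next describe what must happen if feedback gives no gain.

\begin{lemma}\label{lem:stationary}
For every $\beta>0$ there is a stationary process $\Xb=\{X_i\}_{i\in\mathbb Z}$, independent of $\Zb$ and with $E[b(X_1)]\le\beta$, whose output words satisfy
\begin{equation}
C(\beta)+\bar H(\Zb)\le\frac{\varepsilon}{j}H(W_1,\dots,W_j)\le\varepsilon H(\Xb)\qquad\text{for all }j\ge1.\label{eq:chain}
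\end{equation}
If $C_{FB}(\beta)=C(\beta)$, then for some $\lambda\ge0$ the following also hold.
\begin{itemize}
\item[(a)] The strategy $\Xb$ maximizes $H(\mu)-\lambda c(\mu)$ over all strategies.
\item[(b)] The words $W_1,W_2,\dots$ are independent.
\item[(c)] If $\lambda>0$, then $E[b(X_1)]=\beta$ and $\Pr(X_1\ne X_2)>0$.
\end{itemize}
\end{lemma}
\begin{IEEEproof}
Take reliable $\beta$-admissible non-feedback codes whose lengths $n$ tend to infinity and whose rates tend to $C(\beta)$. Extend the transmitted codeword on both sides by a zero-cost symbol, and shift it by a uniform element of $\{1,\dots,n\}$. Let $\Xb$ be a weak limit point of these processes. It is stationary and $E[b(X_1)]\le\beta$.

For fixed $l$, subadditivity shows that the output of the code satisfies $H(Y^n)\le\frac1l\sum_{i=1}^nH(Y_{i+1}^{i+l})+O(l)$. By \eqref{eq:fano} and the concavity and continuity of entropy, the output $\Yb$ of $\Xb$ then has $\frac1lH(Y^l)\ge C(\beta)+\bar H(\Zb)$ for all $l$. The same bound therefore holds for $\bar H(\Yb)$.

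The erasure times are independent of the stationary process $\Xb$. So $\{W_j\}_{j\ge1}$ is stationary with marginal $Q_{\Xb}$, and $H(W_1,\dots,W_k)\le\lceil k/j\rceil H(W_1,\dots,W_j)$. Lemma~\ref{lem:cover} now gives \eqref{eq:chain}.

Suppose that $C_{FB}(\beta)=C(\beta)$. By Theorem~\ref{th:cycle}, $H(\Xb)=G(\beta)$ and both inequalities in \eqref{eq:chain} are equalities. This proves (b). Let $\lambda/\varepsilon\ge0$ be a supergradient of $G$ at $\beta$. For every $\mu$,
\[
H(\mu)-\lambda c(\mu)\le G(\beta)-\lambda\beta/\varepsilon\le H(\Xb)-\lambda c(\Xb).
\]
This proves (a). Since $c(\Xb)=E[b(X_1)]/\varepsilon$, the choice $\mu=\Xb$ gives the first part of (c). Finally, if $\Xb$ were almost surely constant in time, then $jH(\Xb)=H(W_1,\dots,W_j)\le\log q+jH(N)$ for all $j$, so $H(\Xb)\le H(N)$. For $\lambda>0$, a constant zero-cost input would then contradict (a).
\end{IEEEproof}

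The next lemma is the Kuhn--Tucker condition \cite[Theorem~4.5.1]{Gallager} for one cycle. Sequential conditions of this kind for channels with feedback are studied in \cite{SCK}.

\begin{lemma}\label{lem:kkt}
Let $\mu$ maximize $H-\lambda c$, and let $f=-\log Q_\mu$. Then every deterministic strategy $\phi$ satisfies
\[
E_\phi[f(W)]-\lambda c(\phi)\le H(\mu)-\lambda c(\mu),
\]
with equality for $\mu$-almost every $\phi$.
\end{lemma}
\begin{IEEEproof}
Let $\mu_\delta=(1-\delta)\mu+\delta\phi$. Nonnegativity of divergence gives $H(\mu_\delta)\ge(1-\delta)H(\mu)+\delta E_\phi[-\log Q_{\mu_\delta}(W)]$. By the optimality of $\mu$,
\[
E_\phi[-\log Q_{\mu_\delta}(W)]-\lambda c(\phi)\le H(\mu)-\lambda c(\mu).
\]
Let $\delta\to0$ and apply Fatou's lemma. The inequality becomes an equality when averaged over $\mu$, which gives the last claim.
\end{IEEEproof}

\section{Feedback gain for $q$-ary NECs}\label{sec:qary}
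Fix the rows $\Pi(s,\cdot)$, $s\in\cQ$, and a probability vector $\hat\alpha$ on $\cQ$. For $0<a<1$, complete the matrix by
\[
\Pi(e,z)=a\hat\alpha(z)\quad(z\in\cQ),\qquad\Pi(e,e)=1-a,
\]
and assume that it is irreducible. The parameter $a$ only sets the mean length $1/a$ of an erasure burst. Define the $q\times q$ matrix $M$ by
\[
M\big(x,h(x,z)\big)=\hat\alpha(z)\Pi(z,e),\qquad x,z\in\cQ .
\]
Up to a constant factor, $M$ is the channel seen by a single symbol between two erasures.

\begin{theorem}\label{th:qary}
Suppose that $M$ is nonsingular. Let $0<\beta<\bar b$, and suppose that at most one input symbol has cost exactly $\beta$, as is always the case for $b(x)=x$. Then
\[
C_{FB}(\beta)>C(\beta)
\]
for every $a\in(0,1)$, with at most one exception.
\end{theorem}
\begin{IEEEproof}
Suppose that equality holds for $a$, and take $\Xb$ and $\lambda$ from Lemma~\ref{lem:stationary}.

First, $\lambda>0$. Otherwise $\Xb$ attains \eqref{eq:maxent}, so $Y_1$ is uniform given $L=1$. Since $M$ is nonsingular and has equal column sums, $X_1$ is then uniform. This contradicts $E[b(X_1)]\le\beta<\bar b$. By Lemma~\ref{lem:stationary}(c) and the hypothesis on $\beta$, the variable $b(X_1)$ has mean $\beta$ and positive variance.

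Second, $X_1$ and $X_{k+1}$ are independent for $k\ge2$. To see this, condition on $W_1,\dots,W_k$ having lengths $1,0,\dots,0,1$. This event has positive probability and is independent of $\Xb$, and $W_1$ and $W_k$ remain independent under it. They are the outputs of two independent copies of the normalized channel $M$, whose inputs are distributed as $(X_1,X_{k+1})$. Inverting $M$ proves the claim. It follows that the spectral density of $\{b(X_i)\}$ is a nonzero trigonometric polynomial, and is thus positive almost everywhere. Hence, for every absolutely summable sequence $\{d_i\}$,
\begin{equation}
\operatorname{Var}\Big(\sum_{i\ge1}d_ib(X_i)\Big)=0\quad\Longrightarrow\quad d_i=0\text{ for all }i.\label{eq:var}
\end{equation}

Third, we isolate the dependence on $a$. For a strategy $\mu$, let $\hat Q_\mu$ be the law of $W$ given $L\ge1$, and let
\[
c_1(\mu)=E_\mu[b(X_1)],\qquad c_2(\mu)=E_\mu\Big[\sum_{i=2}^{L+1}b(X_i)\,\Big|\,L\ge1\Big].
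\]
None of these depends on $a$, and
\begin{equation}
H(\mu)-\lambda c(\mu)=h_b(a)+a\Big[H(\hat Q_\mu)-\frac\lambda ac_1(\mu)-\lambda c_2(\mu)\Big].\label{eq:split}
\end{equation}

Now suppose that equality also holds for $a'$, with process $\Xb'$ and multiplier $\lambda'>0$. Both $\Xb$ and $\Xb'$ have $c_1=\beta$ and $c_2=\beta E[L|L\ge1]$. Each maximizes its own version of \eqref{eq:split}, so $H(\hat Q_{\Xb})=H(\hat Q_{\Xb'})$. Therefore $\Xb$ maximizes both versions.

Apply Lemma~\ref{lem:kkt} to $\Xb$ for both channels. With $t_i=\Pr(L\ge i-1|L\ge1)$, the function
\[
x\mapsto-\sum_y\hat Q_x(y)\log\hat Q_{\Xb}(y)-\frac\lambda ab(x_1)-\lambda\sum_{i\ge2}t_ib(x_i)
\]
of the input sequence $x$ is almost surely constant under the law of $\Xb$. The same is true with $(\lambda',a')$ in place of $(\lambda,a)$. Subtracting, we find that
\[
\Big(\frac\lambda a-\frac{\lambda'}{a'}\Big)b(X_1)+(\lambda-\lambda')\sum_{i\ge2}t_ib(X_i)
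\]
is almost surely constant. Since $t_2=1$, \eqref{eq:var} gives $\lambda=\lambda'$ and then $a=a'$.
\end{IEEEproof}

The exception cannot be removed, since a suitable value of $a$ may make $\Zb$ memoryless.

\begin{corollary}\label{cor:generic}
If $M$ is nonsingular, then for all but countably many $a$, the set of costs with $C_{FB}(\beta)>C(\beta)$ is open and has full Lebesgue measure in $(0,\bar b)$. In particular, for any $q$, $h$ and $b$, this conclusion holds for Lebesgue-almost every transition matrix.
\end{corollary}
\begin{IEEEproof}
Both functions are concave, hence continuous on $(0,\bar b)$. The sets of costs at which they agree are therefore closed. By Theorem~\ref{th:qary}, the sets belonging to different $a$ are disjoint outside the finite set $b(\cQ)$. Only countably many of them can have positive measure.

Next, $\det M$ is a polynomial in the products $\hat\alpha(z)\Pi(z,e)$. It is not identically zero, since $M$ is a multiple of a permutation matrix when only one product is nonzero. On positive matrices, $C(\beta)$ is a Borel function of $(\Pi,\beta)$ by \eqref{eq:Cbeta}, and $G(\beta)=\sup\{H(\mu):\varepsilon c(\mu)<\beta\}$ is lower semicontinuous. Fubini's theorem gives the last claim.
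\end{IEEEproof}

\section{Feedback gain for binary NECs}\label{sec:binary}
In this section $q=2$, $b(x)=x$, and all entries of $\Pi$ are positive. We rename the symbols $0$ and $1$ as $+1$ and $-1$, or simply $+$ and $-$. After relabeling the output if necessary, $h(x,z)=xz$. The input $-$ has cost one and is called a \emph{pulse}. Write
\[
\Pi=\begin{bmatrix}A&\gamma\\ \alpha&\Pi(e,e)\end{bmatrix},\qquad
D=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad\one=\begin{bmatrix}1\\1\end{bmatrix},
\]
where $A$ is a $2\times2$ matrix, $\gamma$ a column and $\alpha$ a row. Condition (E) reads $\gamma(+)=\gamma(-)$. The following alternative lets the erasures depend weakly on the noise.
\begin{itemize}
\item[(W)] The matrix $A$ is nonsingular, and $\zeta=A^{-1}\one$ has $\zeta(+)+\zeta(-)\ne0$. There is a column $u\in(0,1)^2$ with distinct entries such that $\gamma$, $Au$ and $A\bar u$ are nonnegative combinations of $u$ and $\bar u=\one-u$. Finally, $|m|(1-\eta-\eta^2)>\eta$, where
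\[
m=\frac{\alpha AD\one}{\alpha A\one},\qquad
I_u=\frac{(u(+)-u(-))^2}{\min_zu(z)\bar u(z)},\qquad
\eta=\frac{I_u\|\zeta\|_\infty}{2|\zeta(+)+\zeta(-)|}.
\]
\end{itemize}

\begin{theorem}\label{th:binary}
Suppose that the rows $\Pi(+,\cdot)$ and $\Pi(-,\cdot)$ differ. If (E) holds, or $\det A=0$, or (W) holds, then
\[
C_{FB}(\beta)>C(\beta)\qquad\text{for all }0<\beta<\tfrac12 .
\]
Without any of these three conditions, the inequality holds for all sufficiently small $\beta>0$.
\end{theorem}
\begin{IEEEproof}
Suppose that $C_{FB}(\beta)=C(\beta)$ with $0<\beta<1/2$. Take $\Xb$ and $\lambda$ from Lemma~\ref{lem:stationary}, and let $t=E[X_1]\ge1-2\beta>0$. For a finite set $S$, write $X_S=\prod_{i\in S}X_i$, and define $Y_S$ likewise. If $S\subseteq\{1,\dots,n\}$ has indicator $(s_1,\dots,s_n)$, then within a cycle
\begin{equation}
E[Y_S;L=n]=E[X_S]\,\kappa_n(S),\qquad
\kappa_n(S)\triangleq\alpha D^{s_1}AD^{s_2}\cdots AD^{s_n}\gamma.\label{eq:fourier}
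\end{equation}
Call $\Pi$ \emph{sign-symmetric} if it is unchanged by exchanging the states $+$ and $-$. Since $\sum_{l\ge0}A^l\gamma=\one$, the vector $\gamma$ can be an eigenvector of $A$ only if it is proportional to $\one$. It follows that
\begin{equation}
\gamma\text{ and }D\gamma\text{ are eigenvectors of }A,\ \ \alpha D\gamma=0
\quad\Longrightarrow\quad\Pi\text{ is sign-symmetric}.\label{eq:sym}
\end{equation}

\emph{Step 1: the multiplier is positive.} If $\lambda=0$, then $W$ is uniform given $L$, so \eqref{eq:fourier} vanishes for all nonempty $S$. Since $t>0$, singletons give $\alpha DA^l\gamma=\alpha A^lD\gamma=0$ for all $l\ge0$. In dimension two, this implies the left side of \eqref{eq:sym}. So $\Pi$ is sign-symmetric, and $\theta=A(+,+)-A(+,-)$ is nonzero because the rows differ. Then $\kappa_n(\{1,n\})=\theta^{n-1}\alpha\gamma\ne0$, and $E[X_1X_n]=0$ for all $n\ge2$. Hence $t^2\le E[(\frac1n\sum_{i=1}^nX_i)^2]=1/n$ for all $n$, a contradiction.

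Thus $\lambda>0$ and $\Pr(X_1=-)=\beta$. The pair $(X_1,X_2)$ takes the value $(+,+)$ with positive probability because $\beta<1/2$. It takes the values $(+,-)$ and $(-,+)$ with positive probability by stationarity and Lemma~\ref{lem:stationary}(c).

\emph{Step 2: the Bellman equation.} Dynamic programming is a standard tool for feedback capacity \cite{TM,Trapdoor}. We apply it to the linear problem in Lemma~\ref{lem:kkt}. Let $Q=Q_{\Xb}$ and $f=-\log Q$. Juxtaposition of words denotes concatenation. Since $\Pi$ is positive, $f(y)=O(1+|y|)$. Moreover, changing one letter of $y$ changes $f(y)$ by at most a constant that depends only on $\Pi$.

For a word $y$ of length $i$, let $V(y,s)$ be the supremum of
\[
E\Big[f(W)-\lambda\sum_{k=i+1}^{L+1}b(X_k)\Big]
\]
over all ways of continuing a cycle in which $Y^i=y$ and $Z_i=s$. Here $s=e$ if $i=0$. Then $V(y,s)=O(1+|y|)$ and
\begin{equation}
V(y,s)=\max_{x\in\{+,-\}}\Big\{\Pi(s,e)f(y)-\lambda b(x)+\sum_{z\in\{+,-\}}\Pi(s,z)\,V\big(y\,h(x,z),z\big)\Big\}.\label{eq:bellman}
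\end{equation}
The shortfall of a continuation from $V$ is the expected sum of its shortfalls in \eqref{eq:bellman}. Every noise word has positive probability. So a continuation is optimal if and only if it always uses a maximizing input.

By Lemma~\ref{lem:kkt}, almost every realization of $\Xb$ is optimal. Each realization produces every output prefix with positive probability. Hence both inputs are maximizing at the start of a cycle, and by stationarity
\begin{equation}
\Pr(X_1=x',X_2=x)>0\ \Longrightarrow\ x\text{ is maximizing at }(y,x'y_i)\text{ whenever }|y|=i\ge1.\label{eq:pairs}
\end{equation}

\emph{Step 3: adjacent pulses occur.} The main part of the proof is the following lemma.

\begin{lemma}\label{lem:adjacent}
If $\det A\ne0$, then $\Pr(X_1=X_2=-)>0$.
\end{lemma}
\begin{IEEEproof}
Suppose not. By Step~1 and \eqref{eq:pairs}, every input sequence without adjacent pulses is optimal. If $\Pi$ is sign-symmetric, then the two alternating sequences give the same law of $W$. Their costs are $\sum_{l\text{ even}}\Pr(L\ge l)$ and $\sum_{l\text{ odd}}\Pr(L\ge l)$, which differ. This contradicts $\lambda>0$.

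So $\Pi$ is not sign-symmetric. By Lemma~\ref{lem:onedep} in the Appendix, $\{X_i\}_{i<0}$ and $\{X_i\}_{i>0}$ are independent. The pulses therefore form the one-dependent hard-core process known as Shearer's measure \cite{Shearer,SS,HL}: a set $T$ with no two adjacent elements consists entirely of pulses with probability $\beta^{|T|}$. We use this to compute $Q$.

For a word $y^n$, put $y_0=y_{n+1}=e$. Define
\[
w(x,s,z)=\frac{\Pi(x,-s)\Pi(-s,z)}{\Pi(x,s)\Pi(s,z)},\qquad\xi(x,s,z)=\beta\,[w(x,s,z)-1],
\]
and let $w_k$ and $\xi_k$ be their values at $(y_{k-1},y_k,y_{k+1})$. Flipping a set of nonadjacent letters multiplies $P(y^n)$ by the corresponding $w_k$. Hence $Q(y^n)=P(y^n)K_{1,n}$, where
\begin{equation}
K_{j,k}\triangleq E\Big[\prod_{j\le l\le k:\,X_l=-}w_l\Big]=\sum_T\prod_{l\in T}\xi_l.\label{eq:K}
\end{equation}
The sum is over the subsets of $\{j,\dots,k\}$ with no two adjacent elements, and $K_{j,k}=1$ if $k<j$. Splitting it according to whether $i\in T$ gives
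\begin{equation}
K_{1,n}=K_{1,i-1}K_{i+1,n}\,(1+\sigma\xi_ig),\qquad
\sigma\triangleq\frac{K_{1,i-2}}{K_{1,i-1}},\quad g\triangleq\frac{K_{i+2,n}}{K_{i+1,n}}.\label{eq:factor}
\end{equation}
Let $w_*\in(0,1]$ be the least value of $w$, so that $1/w_*$ is the greatest. Each of $\sigma$, $g$ and $1+\sigma\xi_ig$ is a ratio of two expectations as in \eqref{eq:K} that differ by one factor. All three therefore lie in $[w_*,1/w_*]$.

Fix $x,s\in\{+,-\}$ and a word $y$ of length $i\ge2$ that ends in $(x,s)$. Consider the words $yv$ with $v$ nonempty. Let $P_s(v)=\Pi(s,v_1)\cdots\Pi(v_{|v|},e)$ be the probability that the noise word continues from $s$ with $v$. The input continuations $(+,+,+,\dots)$ and $(-,+,+,\dots)$ are both optimal at $(y,s)$. They produce the output $v$ with probabilities $P_s(v)$ and $P_s(v)w_{i+1}$, respectively. Hence
\begin{equation}
\sum_vP_s(v)\,\xi_{i+1}\,f(yv)=\beta\lambda,\qquad\sum_vP_s(v)\,\xi_{i+1}=0.\label{eq:indiff}
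\end{equation}
By \eqref{eq:factor}, $f(yv)$ is the sum of a function of $y$, a function of $(s,v)$, and $-\log(1+\sigma\xi_ig)$. Here $\sigma=\sigma(y)$ depends only on $y$, while $g$ and $\xi_{i+1}$ depend only on $(s,v)$. So \eqref{eq:indiff} shows that
\[
\Gamma(\tau)=\sum_vP_s(v)\,\xi_{i+1}\log\big(1+\tau\,\xi(x,s,v_1)\,g\big)
\]
is constant on the set $\cS(x,s)$ of values $\sigma(y)$ of words $y$ ending in $(x,s)$.

This set is infinite by Lemma~\ref{lem:infinite} in the Appendix. On the compact interval $[0,\sup\cS(x,s)]$, the arguments of the logarithms are at least $w_*$, and their slopes are uniformly bounded. So $\Gamma$ is analytic in a neighborhood of this interval, and is therefore constant. Its Taylor coefficients at zero give
\begin{equation}
\sum_{z\in\{+,-\}}\xi(x,s,z)^k\,B_k(z)=0,\qquad
B_k(z)\triangleq\sum_{v:\,v_1=z}P_s(v)\,\xi_{i+1}\,g^k,\label{eq:moments}
\end{equation}
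for all $k\ge1$ and both values of $x$. Note that $B_k$ does not depend on $x$.

We have $\xi(x,s,z)=\beta[\omega(x)r(z)-1]$, where $\omega(x)=A(x,-s)/A(x,s)$ and $r(z)=A(-s,z)/A(s,z)$. Since $\det A\ne0$,
\begin{equation}
\det\big[\xi(x,s,z)\big]_{x,z\in\{+,-\}}=-\beta^2\,[\omega(+)-\omega(-)]\,[r(+)-r(-)]\ne0.\label{eq:det}
\end{equation}
Cubing the entries of a real nonsingular $2\times2$ matrix leaves it nonsingular. Hence \eqref{eq:moments} gives $B_1=B_3=0$, and so
\[
\sum_vP_s(v)\,g\,\xi_{i+1}(1-g^2)=0.
\]
But $1/g=1+\xi_{i+1}K_{i+3,n}/K_{i+2,n}$, so $\xi_{i+1}(1-g^2)>0$ whenever $\xi_{i+1}\ne0$. By \eqref{eq:det}, $\xi_{i+1}\ne0$ for some $v$. This contradiction proves the lemma.
\end{IEEEproof}

If $\det A=0$, then $Z_1,\dots,Z_L$ are independent given $L$. Replacing $\Xb$ by a memoryless process with the same marginal then keeps $c(\Xb)$ and does not decrease $H(\Xb)$. The new process is again a maximizer of $H-\lambda c$, so Step~2 applies to it, and it has adjacent pulses.

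In either case, \eqref{eq:pairs} shows that both inputs are maximizing at every $(y,s)$ with $y$ nonempty. Thus \emph{every} continuation is optimal. Define the column $\nu_y$ by $\nu_y(z)=V(y-,z)-V(y+,z)$. Equating the two choices in \eqref{eq:bellman}, for both values of $s$, gives
\begin{equation}
AD\nu_y=\lambda\one\qquad\text{for every nonempty word }y.\label{eq:nu}
\end{equation}

\emph{Step 4: conclusion.} If $\det A=0$, then the rows of $A$ are proportional and unequal. So \eqref{eq:nu} contradicts $\lambda>0$. From now on $\det A\ne0$, and \eqref{eq:nu} says that $\nu_y=\lambda DA^{-1}\one$.

Suppose that (E) holds, and evaluate $V(y,z)$ using independent uniform inputs. The law of the remaining length does not depend on $z$, and the remaining outputs are uniform given that length. So $V(y,z)$ does not depend on $z$, and $\nu_y$ is proportional to $\one$. But under (E), $A^{-1}\one$ is a positive multiple of $\one$, so $\nu_y$ is a nonzero multiple of $D\one$. This is a contradiction.

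If (W) holds, the contradiction is given by Lemma~\ref{lem:weak} in the Appendix.

For the last claim, evaluate $V$ using the constant input $+$. The identity $\nu_{(+)}(z)=\nu_{(-)}(z)$ becomes
\[
\sum_vP_z(v)\log\frac{Q({+}{+}v)\,Q({-}{-}v)}{Q({+}{-}v)\,Q({-}{+}v)}=0,
\]
where $v$ now ranges over all words and $P_z(\emptyset)=\gamma(z)$. The logarithm is bounded by a constant that depends only on $\Pi$. If equality of the two capacity-cost functions held along a sequence $\beta\to0$, then $Q$ would converge pointwise to $P$. By dominated convergence, $A(+,+)A(-,-)=A(+,-)A(-,+)$, which contradicts $\det A\ne0$.
\end{IEEEproof}

\begin{obs}[The examples of \cite{SAL}]\label{obs:examples}
With the states in the order $(0,1,e)$, the three matrices examined numerically in \cite{SAL} are
\[
\Pi_1=\begin{bmatrix}.4&.4&.2\\.7&.1&.2\\.2&.7&.1\end{bmatrix},\quad
\Pi_2=\begin{bmatrix}.4&.4&.2\\.7&.2&.1\\.2&.7&.1\end{bmatrix},\quad
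\Pi_3=\begin{bmatrix}.45&.35&.2\\.7&.2&.1\\.2&.7&.1\end{bmatrix}.
\]
The first satisfies (U) and (E), and its range \eqref{eq:oldrange} is $38/143\le\beta<1/2$. The other two violate (E). They satisfy (W), with $u$ proportional to $\gamma$ and $\bar u$ proportional to $A\gamma$:
\[
\begin{array}{c|ccccc}
&u^T&\zeta^T&I_u&\eta&m\\\hline
\Pi_2&(2/5,\,1/5)&(1,\,3/2)&1/4&3/40&35/79\\
\Pi_3&(14/39,\,7/39)&(30/31,\,50/31)&7/32&35/512&37/79
\end{array}
\]
So feedback increases the capacity-cost function of all three channels at every $0<\beta<1/2$.
\end{obs}

\begin{obs}[A gain without reaching capacity]
Suppose that $\det A\ne0$ and that (E) fails, as for $\Pi_2$ and $\Pi_3$. Let a strategy attain \eqref{eq:maxent}, and let $p(z)=E[Y_i;Z_i=z,L\ge i]$. Then $pA^l\gamma=0$ for all $l$, so $p\gamma=p\one=0$ and $p=0$. Hence $E[X_i;Z_i=z,L\ge i]=zp(z)=0$. Inverting $A$ (or dividing by $\alpha(z)$ if $i=1$) gives $E[X_i;L\ge i-1]=0$. The strategy thus costs $1/2$ per channel use, and $C_{FB}(\beta)<C$ for all $\beta<1/2$. For these channels, no encoding rule can prove a gain by attaining $C$ at a reduced cost.
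\end{obs}

It remains to treat equal rows. The channel state is then a function of the previous output, as in \cite{CB,PAW}, and both functions have single-letter forms. For a state $s$, put $a_s=1-\Pi(s,e)$, $m_s=[\Pi(s,+)-\Pi(s,-)]/a_s$, and
\[
J_s(p)=a_s\Big[h_b\Big(\frac{1-(1-2p)m_s}{2}\Big)-h_b\Big(\frac{1-m_s}{2}\Big)\Big].
\]
This is the mutual information of one channel use with noise law $\Pi(s,\cdot)$ and pulse probability $p$.

\begin{theorem}\label{th:equal}
Suppose that $\Pi(+,\cdot)=\Pi(-,\cdot)$, and let $0<\beta<1/2$. Then $C_{FB}(\beta)=C(\beta)$ if and only if
\begin{equation}
a_em_e\artanh\big((1-2\beta)m_e\big)=a_+m_+\artanh\big((1-2\beta)m_+\big).\label{eq:slopes}
\end{equation}
This holds for all $\beta$ if $m_e=m_+=0$ or $(a_e,|m_e|)=(a_+,|m_+|)$. Otherwise it holds for at most one $\beta$.
\end{theorem}
\begin{IEEEproof}
For a strategy $\mu$, let $p_i=\Pr(X_i=-|L\ge i-1)$. Given $L\ge i-1$, the variable $Z_i$ is independent of $X_i$ and of the past. The chain rule gives
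\[
H(\mu)-H(N)\le J_e(p_1)+\sum_{i\ge2}\Pr(L\ge i-1)J_+(p_i),
\]
with equality for independent inputs. By Theorem~\ref{th:cycle} and the concavity of $J_+$,
\[
C_{FB}(\beta)=\max\{\varepsilon J_e(p)+(1-\varepsilon)J_+(p'):\ \varepsilon p+(1-\varepsilon)p'\le\beta\}.
\]
Each $J_s$ is nondecreasing on $[0,1/2]$, so \eqref{eq:chain} gives $C(\beta)\le\varepsilon J_e(\beta)+(1-\varepsilon)J_+(\beta)$. A memoryless input attains this bound in \eqref{eq:Cbeta}. Thus equality holds exactly when $p=p'=\beta$ is a maximizer, that is, when $J_e'(\beta)=J_+'(\beta)$. This is \eqref{eq:slopes}.

If exactly one of $m_e$ and $m_+$ is zero, or if $|m_e|=|m_+|\ne0$ and $a_e\ne a_+$, then \eqref{eq:slopes} has no solution. If $|m_e|$ and $|m_+|$ are distinct and nonzero, then the ratio of its two sides is strictly monotone in $\beta$. Indeed, $x\artanh'(x)/\artanh(x)$ is strictly increasing on $(0,1)$, since $\artanh$ is a power series with nonnegative coefficients and more than one term.
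\end{IEEEproof}

Theorems~\ref{th:binary} and~\ref{th:equal} decide whether there is a gain for every positive binary matrix satisfying (E) and every cost. They also give the following converse to Shannon's theorem, in which (E) is not assumed.

\begin{corollary}\label{cor:never}
Consider a binary-input Markov NEC with positive transition matrix and $C>0$. Then $C_{FB}(\beta)=C(\beta)$ for all $\beta$ if and only if either $\Zb$ is memoryless, or the channel becomes memoryless when the receiver inverts each unerased symbol that follows an erasure.
\end{corollary}
\begin{IEEEproof}
By Theorem~\ref{th:binary}, equality for all $\beta$ forces $\Pi(+,\cdot)=\Pi(-,\cdot)$. The case $m_e=m_+=0$ of Theorem~\ref{th:equal} has $C=0$, so $a_e=a_+$ and $m_e=\pm m_+$. These are the two stated cases. Conversely, feedback does not increase the capacity-cost function of a memoryless channel.
\end{IEEEproof}

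\section{Conclusion}\label{sec:concl}
Under an input cost, a strict feedback gain is typical for Markov NECs. It holds for almost every transition matrix at almost every nontrivial cost, and at every nontrivial cost for the binary classes in Theorem~\ref{th:binary}.

Three questions are not settled here. For positive binary matrices with different noise rows outside those classes, we have not excluded equality at exceptional costs bounded away from zero. For $q>2$, or for matrices with zero entries, Theorem~\ref{th:qary} does not locate the exceptional parameter, so there it complements Theorem~5 of \cite{SAL} without containing it. Finally, the proofs need erasures as regeneration times and do not cover purely additive noise.

\appendix
The three lemmas below use the setting and notation of the proof of Theorem~\ref{th:binary}, with $\det A\ne0$.

\subsection{One-dependence of the input}
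\begin{lemma}\label{lem:onedep}
If $\Xb$ has no adjacent pulses and $\Pi$ is not sign-symmetric, then $\{X_i\}_{i<0}$ and $\{X_i\}_{i>0}$ are independent.
\end{lemma}
\begin{IEEEproof}
Call a finite set $S$ of positive integers \emph{visible} if $\kappa_n(S)\ne0$ for some $n\ge\max S$. The empty set is visible. We show by induction on $j=\max S$ that every $X_S$ is almost surely a linear combination of products over visible sets.

Suppose that $S$ is not visible. Let $S'=S\setminus\{j\}$ and $p=\alpha D^{s_1}A\cdots D^{s_{j-1}}A$, with $p=\alpha$ if $j=1$. Then $p\ne0$ and $pDA^l\gamma=0$ for all $l\ge0$. Hence $\gamma$ is an eigenvector of $A$, and $pDA=\theta\,pD$ for some $\theta\ne0$. Since $p$ cannot annihilate both $\gamma$ and $D\gamma$,
\[
\kappa_{j+1}(S\cup\{j+1\})=pDAD\gamma=\theta\,p\gamma\ne0.
\]
We also have $\kappa_{j+1}(S'\cup\{j+1\})=pAD\gamma\ne0$. Otherwise $p$ annihilates both $D\gamma$ and $AD\gamma$, so $D\gamma$ is an eigenvector too. Then $\kappa_j(S)$, which is zero, is a nonzero multiple of $\alpha\gamma$ or of $\alpha D\gamma$. This forces $\alpha D\gamma=0$, contrary to \eqref{eq:sym}. So both enlarged sets are visible. Since $(1-X_j)(1-X_{j+1})=0$,
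\[
X_S=X_{S\cup\{j+1\}}-X_{S'\cup\{j+1\}}+X_{S'},
\]
which completes the induction.

The same argument applies to sets of negative integers, read backwards from an erasure at time $0$, with $(\alpha,A,\gamma)$ replaced by $(\gamma^T,A^T,\alpha^T)$. The case to be excluded is now that $\alpha$ and $\alpha D$ are left eigenvectors and $\alpha D\gamma=0$. Their respective annihilators $D\gamma$ and $\gamma$ are then right eigenvectors, so \eqref{eq:sym} excludes it as well.

Let $S^-$ and $S^+$ be visible sets on the two sides of $0$. Condition on $W_1$ and $W_2$ having lengths that witness their visibility, and take the erasure between them as time $0$. The two words remain independent by Lemma~\ref{lem:stationary}(b). Their noise words are independent of each other and of $\Xb$. Dividing by the nonzero factors in \eqref{eq:fourier} gives $E[X_{S^-}X_{S^+}]=E[X_{S^-}]E[X_{S^+}]$. By linearity this holds for all finite $S^-$ and $S^+$, which proves independence.
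\end{IEEEproof}

\subsection{The sets $\cS(x,s)$}
\begin{lemma}\label{lem:infinite}
The four sets $\cS(x,s)$ in the proof of Lemma~\ref{lem:adjacent} are infinite.
\end{lemma}
\begin{IEEEproof}
We first recall why $\beta\le1/4$ \cite{Shearer,HL}. The probability $p_n$ of no pulse in $n$ consecutive positions satisfies $p_n=p_{n-1}-\beta p_{n-2}$. For $\beta>1/4$, every nonzero real solution of this recursion changes sign.

Hence all values of $\xi$ exceed $-1/4$. Let $F_\xi(\tau)=1/(1+\xi\tau)$. By \eqref{eq:K}, $\sigma(y^1)=1$ and $\sigma(y^{i+1})=F_{\xi_i}(\sigma(y^i))$. So all values of $\sigma$ lie in $(0,2]$. Moreover, $F_{\xi(x,s,z)}$ maps $\cS(x,s)$ into $\cS(s,z)$, and it is one-to-one if $\xi(x,s,z)\ne0$.

For $\xi\ne0$, the map $F_\xi$ has at most one fixed point in $(0,2]$, because the product of its two fixed points is $-1/\xi\notin(0,4]$. It has no other periodic point there: it is monotone, and $F_\xi(\tau)=\tau'$ and $F_\xi(\tau')=\tau$ together imply $\tau=\tau'$. Therefore a subset of $(0,2]$ that has at least two points and is mapped into itself by $F_\xi$ is infinite. Direct calculation gives
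\[
w(x,s,-x)=\frac{A(-s,-s)}{A(s,s)},\qquad
w(x,x,x)=\frac{1}{w(x,-x,x)}=\frac{A(+,-)A(-,+)}{A(x,x)^2}.
\]

Suppose first that $A(+,+)\ne A(-,-)$. The maps $\cS(x,s)\to\cS(s,-x)$ are one-to-one and form a cycle through all four sets, which thus have equal cardinality. If they were single points $\sigma_{x,s}$, then $\xi(+,s,z)\sigma_{+,s}=\xi(-,s,z)\sigma_{-,s}$ for both $z$, contrary to \eqref{eq:det}. Also, $\xi(x,x,x)\ne0$ for at least one $x$. So $\cS(x,x)$ is infinite, and with it all four sets.

Suppose now that $A(+,+)=A(-,-)$. Then $\xi(x,s,-x)=0$, while $\xi(x,s,x)\ne0$ because $\det A\ne0$. Each set thus contains the point $1$ and another point. Hence $\cS(+,+)$ and $\cS(-,-)$ are infinite. Since $\xi(+,-,+)=\xi(-,+,-)$, a single one-to-one map $F_\xi$ sends each of $\cS(+,-)$ and $\cS(-,+)$ into the other. Their union is infinite, and therefore so is each of them.
\end{IEEEproof}

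\subsection{Weakly dependent erasures}
\begin{lemma}\label{lem:weak}
If both inputs are maximizing at every $(y,s)$ with $y$ nonempty, then (W) fails.
\end{lemma}
\begin{IEEEproof}
Assume (W), and fix a one-letter word $y$. Given that a cycle begins with the outputs $y\pm$, let the row vector $\pi_\pm$ be the law of $Z_2$, and let $R_\pm$ be the law of the rest of $W$. Put
\[
\Lambda=\log\frac{\Pr(W\text{ begins with }y+)}{\Pr(W\text{ begins with }y-)},\qquad
\ell=\log\frac{R_+}{R_-},\qquad\delta=\pi_+(+)-\pi_-(+).
\]
The function $\ell$ is bounded. We compute $\KL(R_+\|R_-)+\KL(R_-\|R_+)$, where $\KL$ is relative entropy, and then bound it from above.

Let $\cK$ be the cone of row vectors $p$ with $pu\ge0$ and $p\bar u\ge0$. It contains all nonnegative vectors. By (W), $pA\in\cK$ and $p\gamma\ge0$ for $p\in\cK$. A \emph{flow} is a family $p(v)\in\cK$, indexed by words, with $p(v+)+p(v-)=p(v)A$. Its \emph{law} is the measure $v\mapsto p(v)\gamma$, whose total mass is $p(\emptyset)\one$. The joint probabilities of the further outputs $v$ and the current noise state form a flow that starts at $\pi_\pm$ and has law $R_\pm$.

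Define the columns $U_v=V(y{-}v,\cdot)-V(y{+}v,\cdot)-\Lambda\one$. By \eqref{eq:nu}, $U_{v+}=U_{v-}$ and $U_\emptyset=\lambda D\zeta-\Lambda\one$. By \eqref{eq:bellman} with $x=+$, we have $U_v=\gamma\,\ell(v)+AU_{v+}$. Multiplying by $p(v)$ and telescoping, we see that every flow satisfies
\begin{equation}
\sum_vp(v)\gamma\,\ell(v)=p(\emptyset)U_\emptyset.\label{eq:flow}
\end{equation}
The remainder at depth $n$ vanishes in the limit, since $U_v=O(1+|v|)$, the norm of $p\in\cK$ is $O(p\one)$, and $\sum_{|v|=n}p(v)=p(\emptyset)A^n$ decays exponentially.

In particular, $\pi_+U_\emptyset=\KL(R_+\|R_-)\ge0$ and $\pi_-U_\emptyset=-\KL(R_-\|R_+)\le0$. Hence
\begin{equation}
|\Lambda|\le\lambda\|\zeta\|_\infty,\qquad
\KL(R_+\|R_-)+\KL(R_-\|R_+)=\lambda\delta\,[\zeta(+)+\zeta(-)].\label{eq:jeffreys}
\end{equation}
If $\delta=0$, then $\ell=0$. Since every point of $\cK$ starts a flow, \eqref{eq:flow} then gives $U_\emptyset=0$ and $\zeta(+)+\zeta(-)=0$, contrary to (W). So $\delta$ is nonzero and has the sign $\varsigma$ of $\zeta(+)+\zeta(-)$, which does not depend on $y$.

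For the upper bound, let $e_1,e_2$ be the basis dual to $u,\bar u$, and let $k_\pm=\pi_\pm u$. Then $\pi_\pm=k_\pm e_1+(1-k_\pm)e_2$. In this basis $\cK$ is the nonnegative quadrant. Any splitting of $p(v)$ into two parts in $\cK$ gives such a splitting of $p(v)A$. This in turn extends to $p(v+)$ and $p(v-)$ by dividing each coordinate in the same proportion. Thus $R_+=k_+R^1+(1-k_+)R^2$, where $R^j$ is a probability law that comes from a flow starting at $e_j$. The mixture $R'=k_-R^1+(1-k_-)R^2$ comes from a flow starting at $\pi_-$. With $d$ the binary relative entropy,
\begin{align}
d(k_-\|k_+)&\ge\KL(R'\|R_+)\label{eq:dpi}\\
&=\KL(R'\|R_-)-\pi_-U_\emptyset\label{eq:useflow}\\
&\ge\KL(R_-\|R_+),\nonumber
\end{align}
where \eqref{eq:dpi} is the data processing inequality and \eqref{eq:useflow} follows from \eqref{eq:flow}. The same bound holds with the signs exchanged. Both $k_\pm$ lie between $u(+)$ and $u(-)$, and $k_+-k_-=\delta[u(+)-u(-)]$. Adding the two bounds and using \eqref{eq:jeffreys} gives
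\[
\lambda|\delta|\,|\zeta(+)+\zeta(-)|\le(k_+-k_-)\log\frac{k_+(1-k_-)}{k_-(1-k_+)}\le I_u\delta^2 .
\]
Together with the first part of \eqref{eq:jeffreys}, this yields $|\Lambda|\le2\eta|\delta|$.

Let $\bar X$, $\bar Y$ and $\bar Z$ be the means of $X_2$, $Y_2$ and $Z_2$ given $Y_1=y$ and $L\ge2$. Since $\Lambda=2\artanh\bar Y$, we have $|\bar Y|\le\eta|\delta|\le\eta$. Since $X_2=Y_2Z_2$, we have $\bar X=\bar Y\bar Z+(1-\bar Y^2)\delta$, and so $\varsigma\bar X\ge(1-\eta-\eta^2)|\delta|$. By (W), $1-\eta-\eta^2>0$. Therefore
\[
(1-\eta-\eta^2)\,|\bar Y|\le\eta\,\varsigma\bar X .
\]
Now average over $y$ given $L\ge2$. The means of $\bar X$ and $\bar Y$ are $t$ and $tm$, because $\Xb$ is independent of the noise. As $t>0$, we obtain $|m|(1-\eta-\eta^2)\le\eta$, which contradicts (W).
\end{IEEEproof}

\end{document}
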